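\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{qu}[thm]{Question}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ptime}{\mathbf{P}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\NAE}{\mathrm{NAE}}
\newcommand{\lit}[2]{(#1\,|\,#2)}
\newcommand{\tri}[1]{\langle #1\rangle}
\DeclareMathOperator{\NSP}{NSP}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

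\title[Network Satisfaction and Normal Representations]{Network Satisfaction over Relation Algebras with a Normal Representation: A Complexity Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodirsky, Jahn, Kn\"auer, Kone\v{c}n\'y, and Winkler proved that the network satisfaction problem (NSP) of a relation algebra with at most four atoms is in $\Ptime$ or $\NP$-complete, and they verified the tractability conjecture for those of these algebras that have a normal representation. We prove this conjecture for all finite relation algebras with a normal representation, with no bound on the number of atoms. Either the representation pp-constructs not-all-equal satisfiability and the NSP is $\NP$-complete, or the NSP is solved by $(4,6)$-consistency. Which case holds can be decided from the composition table in polynomial time.
\end{abstract}

\maketitle

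\section{Introduction}

A finite relation algebra records how finitely many basic binary relations, its \emph{atoms}, can be arranged on three points. Such algebras are the usual language of qualitative reasoning about time and space. The basic computational task is to decide whether a partial description, which lists the possible atoms for every pair of variables, can be realised. A small change in the algebra can change the complexity of this task.

\begin{exa}\label{ex:orders}
The point algebra has the atoms $<$, $=$, and $>$ and describes linear orders. For this algebra the task can be solved in polynomial time~\cite{VKvB}. Adding an atom for incomparability gives the algebra of partial orders, for which it is $\NP$-complete~\cite{BJ03}.

To see a difference between the two, suppose that $x$ and $y$ are distinct from $z$ and comparable with it. If $x$ and $y$ are incomparable, then they lie on the same side of $z$, so one bit of information is copied from the pair $(z,x)$ to the pair $(z,y)$. In a linear order, a constraint between distinct $x$ and $y$ passes this information on in one direction only.
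\end{exa}

\subsection{Network Satisfaction Problems and CSP Complexity}

For a fixed finite relation algebra $\bA$, the task above is the \emph{network satisfaction problem} $\NSP(\bA)$. Hirsch~\cite{Hir96} asked for a classification of its complexity. Some restriction on $\bA$ is needed: $\NSP(\bA)$ can be undecidable~\cite{Hir99}, and no algorithm recognises the algebras with a polynomial-time NSP~\cite{BK23}.

The standard restriction, also due to Hirsch, is that $\bA$ has a \emph{normal representation} $\fB$. This holds for the algebras in Example~\ref{ex:orders}, for Allen's interval algebra, and for the region calculi RCC5 and RCC8. Then $\NSP(\bA)$ is the constraint satisfaction problem (CSP) of the finitely bounded homogeneous structure $\fB$, and the Bodirsky--Pinsker conjecture~\cite{BPP21,BOP18} predicts its complexity. Bodirsky, Jahn, Kn\"auer, Kone\v{c}n\'y, and Winkler~\cite[Section~1.1]{BJKKW} state the prediction as the following \emph{tractability conjecture}, where $\NAE$ consists of the non-constant Boolean triples.

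\begin{conj}\label{conj}
If a finite relation algebra $\bA$ has a normal representation that does not pp-construct $(\{0,1\};\NAE)$, then $\NSP(\bA)$ is in $\Ptime$.
\end{conj}

Two lines of work have led to partial results. The first bounds the number of atoms. Cristani and Hirsch~\cite{CH04} treated three atoms (see~\cite{BK20} for corrections). For four atoms, a $\Ptime$ versus $\NP$-complete dichotomy and Conjecture~\ref{conj} were proved in~\cite{BJKKW}, with one algebra completed in~\cite{BGJKW}. The second line restricts the shape of the algebra. Bodirsky and Kn\"auer gave general hardness conditions~\cite{BK20} and settled the case of symmetric algebras with a flexible atom~\cite{BK22}. They then showed that the tractable problems in that class are solved by local consistency~\cite{BK23}. They left open whether solvability by local consistency is decidable for algebras with a normal representation.

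\subsection{Contributions}

We prove Conjecture~\ref{conj}, with a single algorithm for all tractable cases.

\begin{thm}\label{thm:main}
Let $\bA$ be a finite relation algebra with a normal representation $\fB$. Then exactly one of the following holds.
\begin{enumerate}
\item $\fB$ pp-constructs $(\{0,1\};\NAE)$, and $\NSP(\bA)$ is $\NP$-complete.
\item The $(4,6)$-consistency procedure solves $\NSP(\bA)$, and so $\NSP(\bA)$ is in $\Ptime$.
\end{enumerate}
\end{thm}

The border between the two cases has a combinatorial description (Theorem~\ref{thm:char}). It answers the question from~\cite{BK23}.

\begin{thm}\label{thm:meta}
Given the composition table of the atoms of a finite relation algebra that has a normal representation, one can decide in time polynomial in the number of atoms which case of Theorem~\ref{thm:main} holds.
\end{thm}

In particular, the dichotomy holds for all finite integral algebras with a flexible atom, symmetric or not, since these have normal representations. The theorems say nothing about algebras without a normal representation, so they do not replace the analysis of such four-atom algebras in~\cite{BJKKW}. By~\cite{Hir99}, the hypothesis cannot simply be dropped.

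The proof has three parts. Suppose that $\fB$ does not pp-construct $(\{0,1\};\NAE)$.
\begin{itemize}
\item After identifying pairs of twin points, the atoms carry a binary operation that preserves the allowed triangles and has the identity atom as a neutral element (Section~\ref{sec:sel}). This operation sorts the atoms into linearly ordered \emph{levels} (Section~\ref{sec:levels}).
\item Within a level, either every triangle is allowed or the only forbidden triangles are the directed cycles of a linear order. The constraints that lower levels impose on a level are binary and avoid an obstruction that we call a \emph{tripod} (Section~\ref{sec:hard}).
\item Under these conditions, a locally consistent network can be solved one level at a time (Section~\ref{sec:alg}).
\end{itemize}

\subsection{Relation to Earlier Methods}

Binary injective polymorphisms, and the passage to a conservative finite-domain CSP whose variables are pairs of nodes, are central in~\cite{BK22,BK23}. There, operations on atoms are obtained from a Ramsey theorem; the proof below needs no Ramsey theory. It also cannot be a plain reduction to the finite-domain CSP on the atoms, because that problem is $\NP$-complete for the point algebra.

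Modules come from Gallai's decomposition theory~\cite{Gal67}. Invertible pairs are taken from Hell and Rafiey~\cite{HR11}, and tripods are their digraph asteroidal triples in a setting with several relations. Lemma~\ref{lem:finite} is the corresponding version of their tractability theorem, for which we give a short proof; see Kazda~\cite{Kaz16} for a related result. The restriction to recurrent local solutions in Proposition~\ref{prop:alg} follows Bulatov's use of maximal elements~\cite{Bul11,Bul16}.

\section{Preliminaries}

We follow the terminology of~\cite{BJKKW} and refer to~\cite{Bod21} for background. We write $[k]=\{1,\dots,k\}$.

\subsection{Networks and Normal Representations}

Let $\bA$ be a finite relation algebra with set of atoms $A_0$. We identify an element of $\bA$ with the set of atoms below it, and with the relation that it denotes in a given representation. A \emph{network} is a finite set $V$ with a map $f\colon V^2\to A$. A map $s\colon V^2\to A_0$ is a \emph{consistent atomic network} if, for all $x,y,z\in V$,
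\[ s(x,x)\in\id,\qquad s(y,x)=s(x,y)\breve{\ },\qquad s(x,z)\in s(x,y)\circ s(y,z). \]
It is a \emph{solution} of $(V,f)$ if $s(x,y)\in f(x,y)$ for all $x,y$.

A representation $\fB$ with domain $B$ is \emph{normal} if the atoms partition $B^2$, every consistent atomic network is satisfiable in $\fB$, and $\fB$ is homogeneous. As usual we take $B$ countable and non-empty; then $\fB$ is $\omega$-categorical. A network is satisfiable if and only if it has a solution. Hence $\NSP(\bA)$ is in $\NP$ and is essentially $\CSP(\fB)$.

We write $[xy]$ for the atom that contains $(x,y)\in B^2$. Normality gives the \emph{extension property}:
\begin{quote}
If $s$ is a consistent atomic network on $V$, then every partial map $h\colon V\to B$ with $[h(x)h(y)]=s(x,y)$ on its domain extends to a total map with this property.
\end{quote}
Conversely, let the square of a countable set be partitioned into finitely many relations that are closed under converse and refine equality. If the extension property holds for the networks all of whose triangles occur in the set, then the unions of these relations form a normal representation.

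We write $\tri{a,b,c}$ for the \emph{triangle} with $[xy]=a$, $[yz]=b$, and $[zx]=c$; its corners need not be distinct. It is \emph{allowed} if $\breve c\in a\circ b$, and \emph{forbidden} otherwise. The same triangle is described by $\tri{b,c,a}$ and by $\tri{\breve c,\breve b,\breve a}$. A triangle with $[ox]=[oy]=u$ and $[xy]=d$ is \emph{isosceles}, with \emph{legs} $u$ and \emph{base} $d$. It is allowed if and only if $d\in\breve u\circ u$.

\subsection{Polymorphisms and Hardness}

A \emph{polymorphism} of $\fB$ is a homomorphism $g\colon\fB^k\to\fB$. Since every union of atoms is a relation of $\fB$,
\begin{equation}\label{eq:cons}
[g(x)g(y)]\in\{[x_1y_1],\dots,[x_ky_k]\}\qquad\text{for all }x,y\in B^k.
\end{equation}
In particular, $g$ preserves $\neq$.

A structure \emph{pp-constructs} another if it pp-interprets a structure homomorphically equivalent to it. This relation is transitive and gives polynomial-time reductions~\cite{BOP18}. Call a structure \emph{hard} if it pp-constructs $(\{0,1\};\NAE)$. Finite complete graphs with at least three vertices are hard. So is every two-element structure that has no commutative binary polymorphism, no majority polymorphism, and no minority polymorphism~\cite{Sch78}; see~\cite{Bod21} for both facts.

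\begin{thm}[{\cite[Theorem~1.8]{BOP18}}]\label{thm:bop}
An at most countable $\omega$-categorical structure $\fB$ pp-constructs a finite structure $\fX$ if and only if there is a uniformly continuous map $\Pol(\fB)\to\Pol(\fX)$ that preserves arities and commutes with permuting, identifying, and adding variables.
\end{thm}

From now on, $\fB$ is a normal representation of $\bA$. We use Theorem~\ref{thm:bop} in the following form.

\begin{lem}\label{lem:crit}
Fix two pairs of points with distinct atoms $u$ and $v$. For a $k$-ary polymorphism $g$ and $S\subseteq[k]$, apply $g$ to the first pair in the coordinates from $S$ and to the second pair in the others. Put $\xi_g(S)=1$ if the resulting atom is $u$, and $\xi_g(S)=0$ if it is $v$. Suppose that for every $g$ and every partition of $[k]$ into three possibly empty parts, $\xi_g$ is $1$ on exactly one part. Then $\fB$ is hard.
\end{lem}
\begin{proof}
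We have $\xi_g(\varnothing)=0$, so $\xi_g([k]\setminus S)=1-\xi_g(S)$, and therefore $\xi_g$ is additive on disjoint sets. Thus there is a unique $i$ such that $\xi_g(S)=1$ if and only if $i\in S$. Send $g$ to the $i$-th projection on $\{0,1\}$. This map commutes with the three operations on variables and depends only on the restriction of $g$ to the two fixed pairs. So Theorem~\ref{thm:bop} applies.
\end{proof}

The next lemma is a small extension of~\cite[Theorem~23]{BK20}.

\begin{lem}\label{lem:classes}
If $|B|\geq3$ and some $Z\in A$ is an equivalence relation on $B$ with $m$ classes, where $2\leq m<\infty$, then $\fB$ is hard.
\end{lem}
\begin{proof}
The complement $\overline Z$ induces a complete graph on the classes, which settles $m\geq3$. Let the classes be $0$ and $1$, where class $1$ has at least two points. The formula
\[ \exists y_1,y_2,y_3\ \Bigl(\bigwedge\nolimits_i Z(x_i,y_i)\wedge(\id\cup\overline Z)(y_1,y_2)\wedge(\id\cup\overline Z)(y_2,y_3)\wedge y_1\neq y_3\Bigr) \]
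defines a relation on the classes that contains $011$, $101$, and $110$, but neither $111$ nor $000$. It is preserved by neither majority nor minority, and $\overline Z$ is preserved by no commutative binary operation.
\end{proof}

\subsection{Local Consistency}

Consider a network, or an instance of a finite-domain CSP, with variables $V$. A \emph{$(k,l)$-strategy} assigns to each $W\subseteq V$ with $|W|\leq l$ a non-empty set $\cP_W$ of solutions of the subinstance induced on $W$. We require that $\cP_{W'}$ is exactly the set of restrictions of members of $\cP_W$ whenever $W'\subseteq W$ and $|W'|\leq k$.

If there is a strategy, then there is a largest one, and repeated deletion of local solutions finds it in polynomial time. The \emph{$(k,l)$-consistency procedure} accepts if a strategy exists. It accepts every satisfiable instance, and it \emph{solves} the problem if it accepts no others.

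The procedure can be expressed in Datalog. Solvability by Datalog passes from $\fB$ to the finite structures that it pp-constructs, and it fails for $(\{0,1\};\NAE)$; see~\cite[Chapter~8]{Bod21} and~\cite{FV98}. So the two cases of Theorem~\ref{thm:main} exclude each other.

\begin{thm}[\cite{Bul11,BK14,Bar16}]\label{thm:bw}
Let $\fX$ be a finite structure with all unary relations and finitely many binary relations. Suppose that on every two-element subset some polymorphism of $\fX$ is a commutative binary operation or a majority operation. Then every instance of $\CSP(\fX)$ that has a $(2,3)$-strategy has a solution.
\end{thm}

This applies in particular to the structure with all unary and binary relations on a two-element set.

\section{Selectors}\label{sec:sel}

In Sections~\ref{sec:sel}--\ref{sec:alg} we assume that $\bA$ is \emph{integral}, that is, $\id$ is an atom. Then the automorphism group of $\fB$ is transitive.

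\begin{defi}
A \emph{selector} is a binary operation $\cdot$ on $A_0$ such that, for all atoms $u,v$:
\begin{enumerate}
\item $u\cdot v\in\{u,v\}$, and $u\cdot v=v$ implies $v\cdot u=v$;
\item $\id\cdot u=u\cdot\id=u$;
\item $(u\cdot v)\breve{\ }=\breve u\cdot\breve v$;
\item the set of allowed triangles is closed under applying $\cdot$ sidewise.
\end{enumerate}
\end{defi}

Thus the pairwise product $s\cdot t$ of two consistent atomic networks on the same nodes is consistent.

\subsection{Selectors from Injective Polymorphisms}

A \emph{literal} is an ordered pair $\ell=\lit uv$ of distinct atoms, read as ``$u$ is preferred to $v$''. Its \emph{negation} is $\neg\ell=\lit vu$ and its \emph{converse} is $\breve\ell=\lit{\breve u}{\breve v}$.

\begin{lem}\label{lem:selector}
One can decide in polynomial time whether $\bA$ has a selector, and find one if it does. If $\fB$ has an injective binary polymorphism, then $\bA$ has a selector.
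\end{lem}
\begin{proof}
For a set $\Sigma$ of literals and allowed triangles $s,t\in A_0^3$, let $I(s,t)=\{i:\lit{t_i}{s_i}\in\Sigma\}$. Call $\Sigma$ \emph{closed} if it contains $\lit u\id$ for all $u\neq\id$, is closed under converse, and satisfies the following.
\begin{itemize}
\item[$(*)$] For all allowed $s,t$ and all $j\notin I(s,t)$ there is an allowed $r$ with $r_i\in\{s_i,t_i\}$ for all $i$, with $r_i=t_i$ for $i\in I(s,t)$, and with $r_j=s_j$.
\end{itemize}
Call $\Sigma$ \emph{antisymmetric} if it contains no literal together with its negation.

A selector gives the closed antisymmetric set $\{\lit vu:u\neq v=u\cdot v\}$; take $r=s\cdot t$ in $(*)$. Conversely, let $\Sigma$ be closed and antisymmetric. Put $u\cdot v=v$ if $\lit vu\in\Sigma$, and $u\cdot v=u$ otherwise. Conditions (1)--(3) are clear. For (4), if $s\cdot t\neq t$, choose $j\notin I(s,t)$ with $s_j\neq t_j$ and take $r$ from $(*)$. Then $s\cdot r=s\cdot t$, and $r$ differs from $s$ on fewer sides than $t$ does. By induction, $s\cdot t$ is allowed.

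Start with the literals $\lit u\id$. Whenever $(*)$ fails for $s,t,j$, add $\lit{t_j}{s_j}$ and its converse; note that $s_j\neq t_j$, as otherwise $r=t$ would do. Every added literal belongs to every closed set. So we obtain the least closed set in polynomial time, and it remains to test it for antisymmetry.

Now let $f$ be an injective binary polymorphism. Let $\Sigma$ consist of the literals $\lit uv$ such that $f$ returns a pair with atom $u$ whenever it is applied, in either order, to a pair with atom $u$ and a pair with atom $v$. This set is antisymmetric and closed under converse. It contains every $\lit u\id$ because $f$ is injective. If $j\notin I(s,t)$, then there are pairs with atoms $s_j$ and $t_j$ on which $f$, in one of the two orders, returns $s_j$. Extend these pairs to copies of $s$ and $t$ and apply $f$ in that order. The result is a triangle $r$ as in $(*)$.
\end{proof}

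\subsection{Modules}

A set $Y\subseteq B$ is a \emph{module} if, for each $z\notin Y$, the atom $[zy]$ is the same for all $y\in Y$. Intersections of modules are modules; let $\Mod(x,y)$ be the least module containing $x$ and $y$. Call $\fB$ \emph{prime} if $B$ is its only module with at least two points.

An equivalence relation $Z\in A$ is \emph{modular} if its classes are modules. In that case the quotient $\fB/Z$, whose atoms are $\id$ and the atoms outside $Z$, is a normal representation of an integral algebra. To check the extension property, choose a representative of each class and extend in $\fB$. Each class $\fD$, with the atoms in $Z$, is also such a representation.

The quotient is pp-interpretable in $\fB$, and $\fD$ is homomorphically equivalent to the reduct of $\fB$ to the relations contained in $Z$. Hence if $\fB$ is not hard, then neither $\fB/Z$ nor $\fD$ is hard.

\begin{lem}\label{lem:modules}
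Suppose that $\id$ and $1$ are the only modular equivalence relations and that $\fB$ is not prime. Then $\bA$ has a selector.
\end{lem}
\begin{proof}
Let $Y$ be a module with $|Y|\geq2$, and let $I$ be the set of atoms that occur in $Y$. If $[yw]\in I$, then by homogeneity all atoms that occur in $\Mod(y,w)$ are in $I$. Let also $[xy]\in I$. Either $x\in\Mod(y,w)$ or $[xw]=[xy]$, and in both cases $[xw]\in I$. So $I$ is an equivalence relation. It is modular, since $[zy]\notin I$ implies $z\notin\Mod(y,w)$. Hence $I=1$: every module with at least two points contains all atoms.

Let $O$ be the set of all atoms $[zy]$ with $y\in Y$ and $z\notin Y$ for some module $Y$ with $|Y|\geq2$. This set is non-empty because $\fB$ is not prime. By the first paragraph and homogeneity, every $n\in O$ has two properties:
\begin{itemize}
\item all isosceles triangles with legs $n$ are allowed;
\item if $[zx]=[zy]=n$, then $z\notin\Mod(x,y)$.
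\end{itemize}
We show that $A_0=\{\id,n,\breve n\}$ for some $n\in O$.

\emph{Case 1: $n,\breve n\in O$ for some $n$.} Suppose that $[xy]=n$ and $[yz]\notin\{n,\breve n\}$. Since $\breve n\in O$, there is a point $w$ with $[xw]=[yw]=[zw]=n$. Then $z\in\Mod(y,w)$ because $[zy]\neq[zw]$, while $x\notin\Mod(y,w)$. Hence $[xz]=n$. The same holds with $\breve n$ in place of $n$. So the atoms other than $n$ and $\breve n$ form a modular equivalence relation, which must be $\id$.

\emph{Case 2: $O$ contains no atom together with its converse.} By homogeneity, the set $C(x)=\{z:[zx]\notin O\}$ is the intersection of all modules that contain $x$ and have at least two points. It is itself such a module, since it contains the points $z$ with $[xz]\in O$. So $z\in C(x)$ implies $C(z)\subseteq C(x)$. For all $x$ and $z$ we have $z\in C(x)$ or $x\in C(z)$, so these modules form a chain.

If $[xz],[xz']\in O$, then $x$ lies outside the module $C(z)\cup C(z')$, and so $[xz]=[xz']$. By transitivity, $O$ consists of a single atom $n$. Now $[xz]=n$ if and only if $C(z)\subsetneq C(x)$. Again the atoms other than $n$ and $\breve n$ form a modular equivalence relation, which must be $\id$.

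In both cases $n\in n\circ n$, so all isosceles triangles with legs $n$ or $\breve n$ are allowed. Put $\id\cdot v=v$, and $u\cdot v=u$ for $u\neq\id$. For allowed triangles $s$ and $t$, the product $s\cdot t$ is $s$, is $t$, or is one of these isosceles triangles. So $\cdot$ is a selector.
\end{proof}

General results on the existence of binary essential polymorphisms are given by Marimon and Pinsker~\cite{MP24}. In the next proof a direct argument suffices.

\begin{lem}\label{lem:prime}
If $\fB$ is infinite, prime, and not hard, then it has an injective binary polymorphism.
\end{lem}
\begin{proof}
Let $h$ be obtained from a polymorphism by fixing all arguments but one. By~\eqref{eq:cons}, $[h(x)h(y)]\in\{[xy],\id\}$, so the fibres of $h$ are modules. Thus $h$ is constant or injective.

Suppose first that no binary polymorphism depends on both arguments. Let $g$ be a $k$-ary polymorphism. It is not constant, so after permuting arguments we have an injective map $h=g(\cdot,a)$ for some $a\in B^{k-1}$. Let $H=\{a'\in B^{k-1}:g(\cdot,a')=h\}$.

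Let $a'\in H$, and let $a''$ be such that all $[a'_ja''_j]$ are the same atom $d$. Choose automorphisms $\alpha_j$ that send one fixed pair with atom $d$ to $(a'_j,a''_j)$. The polymorphism $g(x,\alpha_1y,\dots,\alpha_{k-1}y)$ depends on $x$, hence not on $y$, and so $a''\in H$. Using this for $d$ and then for $\breve d$, we can move a single entry of $a'$ along $d\circ\breve d$ without leaving $H$.

The equivalence relation generated by all $d\circ\breve d$ has at most $|A_0|$ classes, since for fixed $z$ the points $x$ with $[xz]=d$ lie in one class. By Lemma~\ref{lem:classes} it has only one class. So $H=B^{k-1}$, and every polymorphism is an injective function of a single argument. Lemma~\ref{lem:crit}, applied to pairs $(x,y)$ and $(x,x)$ with $x\neq y$, shows that $\fB$ is hard. This is a contradiction.

So some binary polymorphism $f$ depends on both arguments. As $f$ preserves $\neq$, there cannot be both a constant map $f(\cdot,w)$ and a constant map $f(v,\cdot)$. We may therefore assume that every $f(\cdot,w)$ is injective. Also $f(v_0,\cdot)$ is injective for some $v_0$.

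For each finite $F\subseteq B$ we construct a polymorphism $f_F$ such that every $f_F(\cdot,w)$ is injective and $f_F(v,\cdot)$ is injective for $v\in F$. Let $f_\varnothing=f$. To add a point $v$ to $F$, keep $f_F$ if $f_F(v,\cdot)$ is injective. Otherwise let $\beta$ be an automorphism that sends the constant value of $f_F(v,\cdot)$ to $v_0$, and take $f(\beta f_F(x,y),y)$. This has the required properties, because $f$ preserves $\neq$. Each $f_F$ is injective on $F^2$. The usual compactness argument for $\omega$-categorical structures gives an injective polymorphism.
\end{proof}

\begin{prop}\label{prop:selector}
If $\fB$ is not hard, then there is a modular equivalence relation $Z_0$ with classes of size at most two such that the algebra of $\fB/Z_0$ has a selector.
\end{prop}
\begin{proof}
We use induction on the number of atoms. If $|B|\leq2$, take $Z_0=1$. Otherwise let $Z\neq1$ be a maximal modular equivalence relation. The quotient $\fB/Z$ is infinite by Lemma~\ref{lem:classes}, and its only modular equivalence relations are $\id$ and $1$. By Lemmas~\ref{lem:selector}--\ref{lem:prime}, its algebra has a selector.

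The induction hypothesis, applied to a class $\fD$ of $Z$, gives $Z_0\subseteq Z$ and a selector for $\fD/Z_0$. The relation $Z_0$ is also modular in $\fB$. On the atoms of $\fB/Z_0$, use the selector of $\fD/Z_0$ if both arguments are in $Z$. Otherwise use the selector of $\fB/Z$, reading atoms in $Z$ as $\id$.

Conditions (1)--(3) are clear. The product of two allowed triangles is allowed modulo $Z$, so it has zero, one, or three sides in $Z$. In the first and last cases it is allowed by the choice of the two selectors. In the middle case it is isosceles with base in $Z$ and legs outside $Z$. It is then allowed because the classes of $Z$ are modules and each contains all atoms of $Z$.
\end{proof}

\section{Levels}\label{sec:levels}

Fix a selector. Write $u\preceq v$ if $v\cdot u=v$. Any two atoms are comparable, although $\preceq$ need not be transitive. The strong components of $\preceq$ are therefore linearly ordered. We call them \emph{levels}, and write $\lv(u)$ for the level of $u$.

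If $\lv(u)<\lv(v)$, then $u\cdot v=v\cdot u=v$. The lowest level is $\{\id\}$. Conditions (1) and (3) give
\[ u\cdot\breve u=u, \]
so levels are closed under converse. For a level $K$, let $K^-$ be the union of all lower levels.

\subsection{Raising Atoms across a Cut}

For $X\subseteq V$ and an atom $d$, let $d_X$ be the atomic network on $V$ with $d$ from $X$ to $V\setminus X$, with $\breve d$ in the other direction, and with $\id$ elsewhere. It is consistent, as it can be realised on at most two points. Multiplying a network by $d_X$, on either side, changes only the pairs that cross the cut.

\begin{lem}\label{lem:raise}
Let $\lv(u)\leq\lv(v)$. There is a map $\lambda\colon A_0\to A_0$ with $\lambda(u)=v$ that fixes all atoms of level above $\lv(v)$, sends all other atoms to levels at most $\lv(v)$, and has the following property. A consistent atomic network $s$ stays consistent if, for some set $X$ of nodes, $\lambda$ is applied to all $s(x,y)$ with $x\in X$ and $y\notin X$, and the reversed pairs are changed accordingly.
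\end{lem}
\begin{proof}
Choose atoms $u=u_0\preceq u_1\preceq\dots\preceq u_m=v$; their levels are at most $\lv(v)$. Let $\lambda(w)=u_m\cdot(\cdots(u_1\cdot w))$. The new network is $(u_m)_X\cdot(\cdots((u_1)_X\cdot s))$.
\end{proof}

We call this \emph{raising $u$ to $v$ across $X$}.

\begin{lem}\label{lem:levels}
Let $u,v,w$ be atoms.
\begin{enumerate}
\item If $\lv(u),\lv(v)\leq\lv(w)$, then $u\circ v\subseteq\breve w\circ w$.
\item $u\cdot v\in u\circ v$.
\item Suppose that an allowed triangle has sides $u$ and $w$, and that $\lv(u)\leq\lv(v)<\lv(w)$. Then it stays allowed when that side $u$ is replaced by $v$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take a triangle with $[ox]=\breve u$ and $[oy]=v$. Let $d$ be one of these two atoms such that the other is $\preceq d$. Multiplying on the left by $d_{\{o\}}$ makes both sides at $o$ equal to $d$. Now raise $d$ to $w$ across $\{o\}$. The third side has not changed.

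(2) Multiply the triangles with $([xy],[yz],[xz])$ equal to $(u,\id,u)$ and to $(\id,v,v)$.

(3) Raise across the cut that separates the common corner of the two sides from the other corners.
\end{proof}

By (1), for a level $K$ the element
\[ M_K=\breve w\circ w\qquad(w\in K) \]
does not depend on $w$. It grows with $K$, and it contains $K\cup K^-$ and the composition of any two atoms from this set. Thus \emph{an isosceles triangle with legs in $K$ is allowed exactly if its base is in $M_K$}. An equivalence relation $Z\in A$ that meets $K$ contains $M_K$, so every such $Z$ is the union of an initial segment of the levels.

\subsection{Free Levels, Ordered Levels, and Tripods}

\begin{defi}
A level $K$ is \emph{free} if all triangles with sides in $K$ are allowed. It is \emph{ordered} if it is a disjoint union $P\cup\breve P$ such that
\begin{enumerate}
\item a triangle $\tri{a,b,c}$ with sides in $K$ is forbidden if and only if $a,b,c\in P$ or $a,b,c\in\breve P$;
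\item $K^-$ is an equivalence relation, and $P\circ P$, $P\circ K^-$, and $K^-\circ P$ are contained in $P$.
\end{enumerate}
\end{defi}

For levels $J<K$ and $e\in J$, define
\[ G_J=\{(u,v)\in K^2: v\in u\circ e\}. \]
By Lemma~\ref{lem:levels}(3), this relation does not depend on $e$ and grows with $J$. It is symmetric because $J$ is closed under converse. It is reflexive because $G_{\{\id\}}$ is equality.

Let $\fX_K$ be the structure on $K$ with all unary relations, the relations $G_J$ for $J<K$, and the relation $\{(u,\breve u):u\in K\}$. All its binary relations are symmetric. Let $\Gamma_K$ be the digraph on the literals with atoms in $K$ in which a binary relation $R$ of $\fX_K$ gives the arc
\[ \lit uv\to\lit{u'}{v'}\quad\text{if }(u,u'),(v,v')\in R\text{ and }(u,v')\notin R. \]
If $\ell\to\ell'$, then $\neg\ell'\to\neg\ell$ by the same relation. The converse relation gives the arcs $\ell\to\breve\ell$. A literal $\lit uv$, or the pair $\{u,v\}$, is \emph{invertible} if $\lit uv$ and $\lit vu$ lie in the same strong component.

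\begin{defi}
A \emph{tripod} in $K$ consists of distinct atoms $u_1,u_2,u_3\in K$ and three \emph{legs}. The $i$-th leg is a sequence $(t_n,f_n,f'_n)_{0\leq n\leq N}$ such that
\begin{itemize}
\item $t_0=u_i$, the atoms $f_0$ and $f'_0$ are the other two of $u_1,u_2,u_3$, and $f_N=f'_N$;
\item all $\lit{t_n}{f_n}$ and $\lit{t_n}{f'_n}$ are invertible literals;
\item for each $n\geq1$, one relation of $\fX_K$ gives both arcs $\lit{t_{n-1}}{f_{n-1}}\to\lit{t_n}{f_n}$ and $\lit{t_{n-1}}{f'_{n-1}}\to\lit{t_n}{f'_n}$.
\end{itemize}
The selector is \emph{tame} if every level is free or ordered and no level contains a tripod.
\end{defi}

\section{NP-hard Algebras}\label{sec:hard}

We show that if $\fB$ is not hard, then every selector is tame. Fix a selector and a level $K\neq\{\id\}$. All literals in this section have their atoms in $K$.

\subsection{Positions and Values}

Fix a $k$-ary polymorphism $g$ and a set $S\subseteq[k]$. An \emph{$S$-position} of $\lit uv$, or simply a \emph{position}, is a pair $(x,y)\in B^k\times B^k$ with $[x_iy_i]=u$ for $i\in S$ and $[x_iy_i]=v$ for $i\notin S$. We call $x$ its \emph{tail} and $y$ its \emph{head}. Its \emph{value} is $1$ if $[g(x)g(y)]=u$ and $0$ if $[g(x)g(y)]=v$. An $S$-position of $\ell$ is also a $([k]\setminus S)$-position of $\neg\ell$, with the opposite value.

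There is a \emph{head step along $e$} from $\lit uv$ to $\lit{u'}{v'}$ if
\[ u'\in u\circ e,\qquad v'\in v\circ e,\qquad v'\notin u\circ e. \]
The step \emph{moves} a position $(x,y)$ of the first literal to a position $(x,y')$ of the second if $[y_iy'_i]=e$ for all $i$. Then $[g(y)g(y')]=e$, so \emph{the value does not decrease}. Every position of the first literal can be moved in this way, and every position of the second arises in this way. A \emph{tail step} from $\ell$ to $\ell'$ is a head step from $\breve\ell$ to $\breve\ell'$. It moves the tail and has the same properties.

For $E\subseteq M_K$, let $E^*$ be the least subset of $M_K$ that contains $E\cup\{\id\}$ and satisfies $(E^*\circ E^*)\cap M_K\subseteq E^*$. Lemma~\ref{lem:levels}(1) gives:
\begin{equation}\label{eq:full}
\text{if $d,\breve d\in E^*$ and $\lv(d)\geq K$, then $E^*=M_K$.}
\end{equation}

\begin{lem}\label{lem:heads}
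Let $\lit uv$ be a literal and let $E\subseteq M_K$ satisfy $v\notin u\circ E$. If $(x,y)$ and $(x,y')$ are positions of $\lit uv$ with $[y_iy'_i]\in E^*$ for all $i$, then the value of $(x,y)$ is at most that of $(x,y')$. In particular, if $E^*=M_K$, then the value depends only on the tail.
\end{lem}
\begin{proof}
Fix $i$, let $w=[x_iy_i]$, and let $N=\{z:[x_iz]=w\}$. Suppose that $z,z'\in N$ and $[zz']\in d\circ d'$ with $d,d'\in M_K$. Then there is $z''\in N$ with $[zz'']=d$ and $[z''z']=d'$, since the two new triangles through $x_i$ are isosceles. By induction on the generation of $E^*$, there is a walk in $N$ from $y_i$ to $y'_i$ with steps in $E\cup\{\id\}$.

Pad these $k$ walks to the same length and apply $g$. By~\eqref{eq:cons}, the image is a walk with steps in $E\cup\{\id\}$. Along it, the atom from $g(x)$ is always $u$ or $v$, and it never changes from $u$ to $v$. For the last claim, note that $[y_iy'_i]\in M_K$ for any two positions with the same tail.
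\end{proof}

\subsection{Hardness from Forbidden Triangles}

For $a,b\in K$, let
\[ E(a,b)=\{e\in M_K:\tri{a,b,e}\text{ is forbidden}\}. \]

\begin{lem}\label{lem:triangle}
If $E(a,b)$ contains an atom $c\in K$ and $E(a,b)^*=M_K$, then $\fB$ is hard.
\end{lem}
\begin{proof}
The forbidden triangle $\tri{a,b,c}$ is not isosceles, so $a\neq\breve b$, $b\neq\breve c$, and $c\neq\breve a$. There are head steps along $b$ from $\lit a{\breve b}$ to $\lit a{\breve c}$ and from $\lit a{\breve c}$ to $\lit b{\breve c}$. Indeed, $\breve c\notin a\circ b$, and the triangles that these steps require to be allowed are isosceles. Rotating $a,b,c$, we get a cycle of head steps
\[ \lit a{\breve b}\to\lit a{\breve c}\to\lit b{\breve c}\to\lit b{\breve a}\to\lit c{\breve a}\to\lit c{\breve b}\to\lit a{\breve b}. \]

Fix a polymorphism $g$. Since $\breve a\notin b\circ E(a,b)$, Lemma~\ref{lem:heads} shows that the value of an $S$-position of $\lit b{\breve a}$ is a function $\nu_S(x)$ of its tail. Every $x\in B^k$ occurs as a tail. Moving forwards and backwards along the cycle, we see that every $S$-position with tail $x$ of any of the six literals has value $\nu_S(x)$.

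If $(x,y)$ is an $S$-position of $\lit b{\breve a}$, then $(y,x)$ is a $([k]\setminus S)$-position of $\lit a{\breve b}$ with the opposite value. Hence
\[ \nu_S(x)=1-\nu_{[k]\setminus S}(y). \]
Two tails $x,x'$ with $[x_ix'_i]\in M_K$ for all $i$ have a common head, so $\nu_S(x)=\nu_S(x')$. Let $W$ be a class of the equivalence relation generated by $M_K$. Then $\nu_S$ is constant on $W^k$, say with value $\xi(S)$, and $\xi([k]\setminus S)=1-\xi(S)$.

Let $S_1,S_2,S_3\subseteq[k]$ be such that each $i$ lies in one or two of them. For each $i$ consider the triangle whose sides are, in order, $a$ or $\breve b$, then $b$ or $\breve c$, and then $c$ or $\breve a$. On the $j$-th side we take the first option exactly if $i\in S_j$. In the cyclic order of the sides, some second option is followed by a first option. So the triangle is isosceles, and it occurs in $W$. The image of these triangles under $g$ is not $\tri{a,b,c}$. Hence $\xi(S_1),\xi(S_2),\xi(S_3)$ are not all $1$.

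Now let $S_1,S_2,S_3$ be a partition. Applying the last paragraph to the complements shows that some $\xi(S_j)$ is $1$. Applying it to two of the parts and to $[k]$ shows that at most one is. So Lemma~\ref{lem:crit} applies to two pairs in $W$ with atoms $b$ and $\breve a$.
\end{proof}

\begin{prop}\label{prop:ordered}
If $\fB$ is not hard, then every level is free or ordered.
\end{prop}
\begin{proof}
The level $\{\id\}$ is free. Let $\tri{a,b,r}$ be forbidden with $a,b,r\in K$. Then $\tri{r,r,r}$ is forbidden as well. Otherwise $\breve r\in r\circ r$, so $r,\breve r\in E(a,b)^*$, contrary to~\eqref{eq:full} and Lemma~\ref{lem:triangle}.

Let $E=E(r,r)$. Since $r\in E$, for the same reason $E^*$ contains no atom of level at least $K$ together with its converse. Let $d\in M_K$ with $\lv(d)\geq K$. If neither $d$ nor $\breve d$ were in $E$, then both would be in $r\circ r$ and so in $E^*$. Hence exactly one of them is in $E$.

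If $\lv(d)>K$, then Lemma~\ref{lem:levels}(3), applied to an isosceles triangle with base $d$, shows that both $\tri{r,r,d}$ and $\tri{r,r,\breve d}$ are allowed. This is impossible. Therefore
\[ M_K=K\cup K^-, \]
and $K$ is the disjoint union of $P=K\cap E=K\cap E^*$ and $\breve P$.

We have $(P\circ P)\cap K\subseteq P$, so $\tri{a,b,c}$ is forbidden if $a,b,c\in P$ or $a,b,c\in\breve P$. Any other forbidden triangle in $K$ could be written as $\tri{a,b,c}$ with $a,b\in P$ and $c\in\breve P$. Then $c,\breve c\in E(a,b)$, which is again impossible. This proves condition (1).

For condition (2), suppose that a triangle has $[xy]=p$, $[yz]=q$, and $[zx]=e$, where $p,q\in P$ and $e\in K^-$. Multiply it on the right by $q_{\{z\}}$. As $e\cdot q=q$ and $\breve q\cdot q=\breve q$, the result is the forbidden triangle $\tri{p,q,q}$. So
\begin{equation}\label{eq:sign}
\tri{p,q,e}\text{ is forbidden for all }p,q\in P\text{ and }e\in K^-.
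\end{equation}
Next suppose that a triangle has $[oy]=u\in K$ and $[ox],[xy]\in K^-$. Multiplying it on the right by $\breve u_{\{o\}}$ gives $[xo]=[oy]=u$ and leaves $[xy]$ unchanged, which contradicts~\eqref{eq:sign}.

All compositions of atoms from $K\cup K^-$ lie in $M_K=K\cup K^-$. The last observation thus shows that $K^-$ is an equivalence relation. Together with~\eqref{eq:sign} and condition (1), it also gives the three inclusions in (2).
\end{proof}

\subsection{Hardness from Tripods}

For a finite template, a tripod gives hardness by joining paths. Here the variables are pairs of points, and we must first show that the value of a position does not depend on where it lies within a suitable region.

\begin{prop}\label{prop:tripod}
If every level is free or ordered and $K$ contains a tripod, then $\fB$ is hard.
\end{prop}
\begin{proof}
\emph{Step 1: Removing converse arcs.} If $\ell\to\ell'$ and both literals are invertible, then $\Gamma_K$ has a walk from $\ell'$ through $\neg\ell'$ and $\neg\ell$ to $\ell$. It follows that all literals of the tripod lie in one strong component $C_0$ of $\Gamma_K$. This component is closed under converse and negation.

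Let $\Delta$ be the digraph of head and tail steps along atoms from $K^-$. Converse is an automorphism of $\Delta$, and negation reverses its arcs. A walk in $\Gamma_K$ from $\ell$ to $\ell'$ can be rewritten as a walk in $\Delta$ from $\ell$ to $\ell'$ or to $\breve\ell'$. To do so, contract the converse arcs, and replace each literal that comes after an odd number of them by its converse. We rewrite the legs of the tripod in this way.

Let $\ell\to\ell'$ be an arc of $\Delta$ within $C_0$. In $\Delta$, the literal $\ell'$ reaches $\ell$ or $\breve\ell$. In the second case it reaches $\breve\ell'$ and from there $\ell$. So the arc lies in a strong component of $\Delta$. Hence $C_0=C\cup\breve C$, where $C$ is the strong component of $\lit{u_1}{u_2}$ in $\Delta$.

The $i$-th leg shows that the two literals $\lit{u_i}{u_j}$ with $j\neq i$ lie in the same component $C_i\in\{C,\breve C\}$. Two of $C_1,C_2,C_3$ coincide, so one of $C$ and $\breve C$ contains a literal and its negation. Therefore both are closed under negation. It follows that $C_1=C_2=C_3=C$, and the rewritten legs lie in $C$.

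\medskip
\emph{Step 2: The region.} Let $J<K$ be the highest level such that $(p,q)\notin G_J$ for some $\lit pq\in C$, and fix such a literal. Every head step within $C$ is along an atom of level at most $J$. Indeed, a step from $\lit uv$ to $\lit{u'}{v'}$ given by $G_I$ factors through $\lit u{v'}$, because $G_I$ is reflexive. So $\lit u{v'}\in C$ and $(u,v')\notin G_I$.

Define $J'$ in the same way from $\breve C$, and fix $\lit{p'}{q'}\in C$ with $(\breve p',\breve q')\notin G_{J'}$. Every tail step within $C$ is along an atom of level at most $J'$. Exchanging heads and tails if necessary, assume that $J'\leq J$.

Let $Z'\subseteq Z$ be the equivalence relations generated by the levels up to $J'$ and up to $J$, respectively. Each of them is contained in $K^-$ or contains $M_K$. Choose a pair with atom $p$. Let $X$ be the $Z'$-class of its first point and $Y$ the $Z$-class of its second point, and put $\Omega=X\times Y$. Steps within $C$, taken in either direction, move pairs of $\Omega$ to pairs of $\Omega$. In particular, every atom of a literal from $C$ occurs in $\Omega$. From now on all positions consist of pairs from $\Omega$.

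Let $E$ be the union of the levels up to $J$. Then $q\notin p\circ E$, and $E^*$ is closed under converse. If $E^*\subseteq K^-$, then $E^*\circ E^*\subseteq M_K$ and so $E^*=Z$. Otherwise $E^*=M_K$ by~\eqref{eq:full}. In both cases $Z\cap M_K\subseteq E^*$. By Lemma~\ref{lem:heads}, the value of a position of $\lit pq$ depends only on its tail. In the same way, the value of a position of $\lit{p'}{q'}$ depends only on its head.

\medskip
\emph{Step 3: Values are constant.} Fix a closed walk in $C$ from $\lit pq$ through $\lit{p'}{q'}$ back to $\lit pq$. A \emph{$p$-run} is a sequence of pairs in $\Omega$ that follows the steps of this walk and has the first atoms of its literals. It makes one additional move, the \emph{jump}, at the chosen visit to $\lit{p'}{q'}$: there the tail may be replaced by any point of $X$ that has the same atom to the current head. A \emph{$q$-run} is defined with the second atoms.

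Fix $u\in\{p,q\}$. Let $X_u$ be the set of $x\in X$ with $[xy]=u$ for some $y\in Y$. Write $x\rhd x'$ if some $u$-run has first tail $x$ and last tail $x'$.

\smallskip
\emph{Claim. For all large $m$, the $m$-th power of $\rhd$ is $X_u\times X_u$.}
\smallskip

Every point of $X_u$ has a successor, so it suffices to find one such $m$. We view a run as an atomic network with a new node for each move. Its nodes are divided into tails and heads.

\emph{Case 1: $Z'\subseteq K^-$.} We first show that for all $x,x'\in X_u$ there is $y''\in Y$ with $[xy'']=[x'y'']=u$. If $M_K\subseteq Z$, then any point with these atoms will do, and one exists because $[xx']\in M_K$. Otherwise $Z\subseteq K^-$. Choose $y,y'\in Y$ with $[xy]=[x'y']=u$, and an atom $e$ in the highest level of $Z$. Add a point $y''$ to $x,x',y$ with $[xy'']=[x'y'']=u$ and $[yy'']=e$. The triangle $x',y,y''$ is allowed by Lemma~\ref{lem:levels}(3) applied to $x',y,y'$. The other two new triangles are isosceles with legs in $K$ and base in $K^-$.

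Let $n$ be any atom in the highest level of $Z'$. Take a run, and consider the cut that separates the tails after the jump from all other nodes. Across this cut, raise the atom from the first to the last tail to $n$. The only prescribed pairs that cross the cut are the jump and pairs of a tail and a head. The jump stays in $Z'$, and the other pairs have level $K$ and do not change. Realising the new network with its first pair in $\Omega$, we obtain a run whose first and last tails are related by $n$.

Any two pairs from $X_u$ with atom $n$ extend to isomorphic isosceles triangles with apex in $Y$, as shown above. An automorphism between these triangles preserves $X$ and $Y$. So $x\rhd x'$ for all $x,x'\in X_u$ with $[xx']=n$, and likewise for $\breve n$.

Now let $x,x'\in X_u$ be arbitrary, and choose $y\in Y$ with $[xy]=[x'y]=u$. There is $x''$ with $[xx'']=[x'x'']=n$ and $[x''y]=u$, since all new triangles are isosceles and allowed. Then $x\rhd x''\rhd x'$.

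\emph{Case 2: $M_K\subseteq Z'$.} Now $Z=Z'$ and $X=Y=X_u$. By homogeneity, $\rhd$ is the restriction to $X$ of an element $D\subseteq Z'$ of $\bA$.

Take a run with first tail $x$, last tail $x'$, and head $y$ at the jump. Let $d_1=[xy]$ and $d_2=[yx']$. The parts of the run before and after the jump share only the node $y$. They can be moved independently by automorphisms that agree on $y$, and the result is again a run, because the jump is not restricted within $X$. Hence $d_1\circ d_2\subseteq D$.

If $d_1,d_2\in K^-$, let $e$ be an atom in the highest level below $K$. In each part, raise across the cut between tails and heads so that $d_1=\breve e$ and $d_2=e$. No prescribed atom changes, so $D\supseteq\breve e\circ e\supseteq K^-$.

Otherwise $d=d_1\cdot d_2$ has a level $L\geq K$, and $d\in D$ by Lemma~\ref{lem:levels}(2). If $L$ were ordered, then the equivalence relation $L^-$ would contain the generators of $Z'$ but not $d\in Z'$. So $L$ is free. Thus $d,\breve d\in d\circ d$, and $D^4\supseteq\breve d\circ d\supseteq K^-$.

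In both situations a power of $D$ contains $K^-$, which contains $\id$ and generates $Z'$. Hence a power of $D$ equals $Z'$. This proves the claim.

\smallskip
Fix a polymorphism $g$ and $S\subseteq[k]$. Follow $p$-runs in the coordinates from $S$ and $q$-runs in the others. The value does not decrease at any step, and it does not change at the jump. At $\lit pq$ the value depends only on the tail, and by the claim we can pass from any tail to any other in $m$ rounds. So all $S$-positions of $\lit pq$ have the same value $\xi(S)$.

Moving forwards and backwards along walks in $C$, we see that all $S$-positions of all literals in $C$ have value $\xi(S)$. Since $C$ is closed under negation, $\xi([k]\setminus S)=1-\xi(S)$.

\medskip
\emph{Step 4: Using the legs.} Let $S_1,S_2,S_3$ be a partition of $[k]$. Choose $k$ pairs in $\Omega$, with atom $u_j$ in the coordinates from $S_j$. Their image under $g$ has one of these atoms, say $u_i$.

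Move the pairs along the rewritten $j$-th leg $(t_n,f_n,f'_n)_{n\leq N}$. Each pair follows the one of the three sequences that starts with its atom. The images under $g$ have atoms $w_n\in\{t_n,f_n,f'_n\}$, and the $n$-th step can move a pair with atom $w_{n-1}$ to a pair with atom $w_n$. The final pairs form an $S_j$-position of $\lit{t_N}{f_N}$.

For $j=i$ we have $w_0=t_0$. As $t_{n-1}$ cannot be moved to $f_n$ or $f'_n$, we get $w_N=t_N$, and so $\xi(S_i)=1$.

Suppose that also $\xi(S_j)=1$ for some $j\neq i$. On the $j$-th leg we then have $w_0\neq t_0$ and $w_N=t_N$. So for some $n$, one of $f_{n-1}$ and $f'_{n-1}$, say $f_{n-1}$, can be moved to $t_n$. Take an $S_i$-position of $\lit{t_{n-1}}{f_{n-1}}$; it has value $1$. Perform the $n$-th step, moving to $f_n$ in the coordinates from $S_j$ and to $t_n$ in all others. The atom of the image cannot become $f_n$. Hence $\xi([k]\setminus S_j)=1$, which contradicts $\xi(S_j)=1$.

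So $\xi$ is $1$ on exactly one part. The region $\Omega$ does not depend on $g$, and Lemma~\ref{lem:crit} applies to two pairs in $\Omega$ with atoms $p$ and $q$.
\end{proof}

\section{Tractable Algebras}\label{sec:alg}

\subsection{A Single Level}

\begin{lem}\label{lem:finite}
If a level $K$ contains no tripod, then every instance of $\CSP(\fX_K)$ with a $(2,3)$-strategy has a solution.
\end{lem}
\begin{proof}
We verify the hypothesis of Theorem~\ref{thm:bw}.

\emph{Non-invertible pairs.} Order the strong components of $\Gamma_K$ linearly so that no arc goes down. Let $\Sigma$ consist of the literals $\ell$ whose component is strictly above that of $\neg\ell$. This set is closed under following arcs. It contains one literal of each non-invertible pair and no invertible literal. Put $\psi(u,v)=v$ if $\lit vu\in\Sigma$, and $\psi(u,v)=u$ otherwise.

Let $(u,u'),(v,v')\in R$ for a binary relation $R$ of $\fX_K$. If $(v,u')\notin R$, then $\lit vu\to\lit{v'}{u'}$, so $\psi$ does not send the two pairs to $(v,u')$. The case $(u,v')\notin R$ follows because $R$ is symmetric. Hence $\psi$ is a polymorphism. It is commutative on non-invertible pairs and is the first projection on invertible pairs.

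\emph{Invertible pairs.} Call $\tau\in K^3$ \emph{terminal} if its set of entries is an invertible pair. Consider ternary polymorphisms $s_1,s_2,s_3$ of $\fX_K$ such that $s_i$ agrees with the $i$-th projection on terminal triples. Put $L(\tau)=\{s_1(\tau),s_2(\tau),s_3(\tau)\}$, and choose the $s_i$ so that $\sum_\tau|L(\tau)|$ is minimal.

Then every two-element subset of every $L(\tau)$ is invertible. Otherwise $\lit{s_j(\tau)}u\in\Sigma$ for some $j$ and some $u\in L(\tau)$. Replacing each $s_i$ by $\psi(s_i,s_j)$ would keep the values on terminal triples, enlarge no list, and remove $u$ from $L(\tau)$.

A \emph{walk} is a sequence $\tau_0,R_1,\tau_1,\dots,R_N,\tau_N$ in which $\tau_{n-1}$ and $\tau_n$ are related coordinatewise by the binary relation $R_n$ of $\fX_K$. It \emph{links} $w_0$ to $w_N$ if there are $w_n\in L(\tau_n)$ with $(w_{n-1},w_n)\in R_n$ for all $n$. Every walk links $s_i(\tau_0)$ to $s_i(\tau_N)$. A partial map $\mu$ on $K^3$ with $\mu(\tau)\in L(\tau)$ is \emph{coherent} if every walk from $\tau$ to $\tau'$, both in its domain, links $\mu(\tau)$ to $\mu(\tau')$.

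On terminal triples, let $\mu$ be the majority value. This map is coherent, because on any two terminal triples it agrees with a common $s_i$. We show that a coherent $\mu$ extends to any further triple $\tau$.

For each walk from $\tau$ to a triple $\tau'$ in the domain, consider the set of elements of $L(\tau)$ that the walk links to $\mu(\tau')$. Any two of these sets intersect: reverse one walk, concatenate, and use coherence. Closed walks at $\tau$ link each element of $L(\tau)$ to itself. So any element common to all the sets can serve as $\mu(\tau)$.

Suppose that there is no common element. Then the atoms $u_i=s_i(\tau)$ are distinct, and each $L(\tau)\setminus\{u_i\}$ is one of the sets. Take a walk $\tau_0,\dots,\tau_N$ that gives this set. Put $t_n=s_i(\tau_n)$, and let $(f_n)$ and $(f'_n)$ link the other two atoms to $\mu(\tau_N)$. Since $u_i$ is not linked to $\mu(\tau_N)$, neither $(t_{n-1},f_n)$ nor $(t_{n-1},f'_n)$ is in $R_n$. In particular $t_n\notin\{f_n,f'_n\}$, and the literals $\lit{t_n}{f_n}$ and $\lit{t_n}{f'_n}$ are invertible by the minimality above. This is the $i$-th leg of a tripod, a contradiction.

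So $\mu$ extends to a total coherent map. This map is a polymorphism and is a majority operation on every invertible pair.
\end{proof}

\subsection{Combining the Levels}

For a $(4,6)$-strategy $\cP$ of a network, the \emph{list} of $(x,y)$ is the set $\{q(x,y):q\in\cP_{\{x,y\}}\}$.

\begin{prop}\label{prop:alg}
Suppose that $\bA$ has a tame selector. Let $\cP$ be the largest $(4,6)$-strategy of a network $(V,f)$. Then the network has a solution $\sigma$ such that $\sigma(x,y)=\id$ only if the list of $(x,y)$ is $\{\id\}$.
\end{prop}
\begin{proof}
\emph{Step 1: Passing to the highest levels.} The sets $\{q\cdot q':q,q'\in\cP_W\}$ form a strategy, so each $\cP_W$ is closed under the selector. Draw an arc from $q$ to $q\cdot q'$ for all $q,q'\in\cP_W$. Call $q$ \emph{recurrent} if it can be reached from everything that it reaches, and let $\cP'_W$ be the set of recurrent elements.

Let $W'\subseteq W$ with $|W'|\leq4$. Paths in $\cP_W$ restrict to paths in $\cP_{W'}$, and paths in $\cP_{W'}$ lift to $\cP_W$ from any extension of their first element. So restrictions of recurrent elements are recurrent. Conversely, let $q\in\cP'_{W'}$. Extend it to $W$, walk to a recurrent element, and lift a path that leads back to $q$. This gives a recurrent extension of $q$. Thus $\cP'$ is a $(4,6)$-strategy.

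The level of a product is the maximum of the two levels. Hence in a recurrent element every pair carries an atom from the highest level that meets its list in $\cP$. Let $L(x,y)$ be the list of $(x,y)$ in $\cP'$; it lies in this level. It suffices to find a solution with $\sigma(x,y)\in L(x,y)$ for all $x,y$.

\medskip
\emph{Step 2: Solving one level.} For a level $K$, form an instance of $\CSP(\fX_K)$ whose variables are the pairs $(x,y)$ with $L(x,y)\subseteq K$. Its constraints are:
\begin{itemize}
\item $\sigma(x,y)\in L(x,y)$;
\item $\sigma(y,x)$ is the converse of $\sigma(x,y)$;
\item $(\sigma(o,x),\sigma(o,y))\in G_J$ whenever $(o,x)$ and $(o,y)$ are variables and $L(x,y)\subseteq J<K$.
\end{itemize}
Two variables involve at most four nodes, and three variables at most six. So $\cP'$ induces a $(2,3)$-strategy for this instance, and Lemma~\ref{lem:finite} gives a solution. If $K$ is free, we take any solution.

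Let $K=P\cup\breve P$ be ordered. Write $x\approx y$ if $L(x,y)\subseteq K^-$; this is an equivalence relation on $V$. Suppose that $(x,y)$ is a variable, $x\approx x'$, and $y\approx y'$. By condition (2) for ordered levels, each local solution on these nodes puts $(x,y)$ and $(x',y')$ both into $P$ or both into $\breve P$. The instance splits into independent parts, one for each unordered pair of $\approx$-classes that are joined by variables.

For classes $U$ and $U'$, write $U<U'$ if one, and hence every, list from $U$ to $U'$ is contained in $P$. This is a strict partial order because $P\circ P\subseteq P$. Extend it to a linear order.

Let $U$ precede $U'$ in this order, and let them be joined by variables. Then every list from $U$ to $U'$ meets $P$. In the $(2,3)$-strategy for their part, keep only the assignments that put the pairs from $U$ to $U'$ into $P$ and the reversed pairs into $\breve P$. Within one local solution, all pairs from $U$ to $U'$ make the same choice between $P$ and $\breve P$. So what remains is a $(2,3)$-strategy, and by Lemma~\ref{lem:finite} the part has a solution of this kind. In the union of these solutions, all pairs with atoms in $P$ go upwards in the linear order.

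\medskip
\emph{Step 3: Checking the triangles.} Let $\sigma$ be the union of the solutions for all levels. Consider a triangle of $\sigma$, and let $K$ be the highest level of its sides.
\begin{itemize}
\item If three sides are in $K$, the triangle is allowed. This is clear if $K$ is free. If $K$ is ordered, it holds because $\sigma$ has no directed cycle in $P$.
\item If two sides are in $K$, it is allowed because of the constraint $G_J$.
\item If one side is in $K$, take a local solution from $\cP'$ that agrees with $\sigma$ on this side. Its other sides have the same levels as in $\sigma$. Two applications of Lemma~\ref{lem:levels}(3) show that the triangle is allowed.
\end{itemize}
So $\sigma$ is consistent.
\end{proof}

\begin{prop}\label{prop:twins}
Let $Z_0$ be a modular equivalence relation with classes of size at most two such that the algebra of $\fB/Z_0$ has a tame selector. Then $(4,6)$-consistency solves $\NSP(\bA)$.
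\end{prop}
\begin{proof}
If $Z_0=\id$, apply Proposition~\ref{prop:alg}. Otherwise $Z_0=\{\id,a\}$ for some atom $a$. Let $\cP$ be a $(4,6)$-strategy of a network. Replacing $a$ by $\id$ gives a strategy over $\fB/Z_0$. Apply Proposition~\ref{prop:alg} to the network formed by the lists of this strategy; its largest strategy has the same lists. We obtain a map of the nodes to the classes of $Z_0$ that satisfies all constraints between nodes in different classes. Moreover, two nodes go to the same class only if their list in $\cP$ is contained in $Z_0$.

Let $U$ be the non-empty set of nodes sent to one class, and fix $o\in U$. Placing these nodes on the two points of the class amounts to choosing $\sigma(o,x)\in\{\id,a\}$ for all $x\in U$, subject to unary and binary constraints. The strategy $\cP$ induces a $(2,3)$-strategy for this Boolean instance, so it has a solution by Theorem~\ref{thm:bw}. The classes are modules, so these placements do not affect the other constraints.
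\end{proof}

\section{The Classification}

\begin{thm}\label{thm:char}
Let $\bA$ be a finite relation algebra with a normal representation $\fB$. The following are equivalent.
\begin{enumerate}
\item $\fB$ does not pp-construct $(\{0,1\};\NAE)$.
\item Either $|B|\leq2$, or $\bA$ is integral and there is a modular equivalence relation $Z_0$ with classes of size at most two such that the algebra of $\fB/Z_0$ has a tame selector.
\item The $(4,6)$-consistency procedure solves $\NSP(\bA)$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1) and $|B|\geq3$. The relation $[xx]=[yy]$ is an element of $\bA$ and is an equivalence relation with finitely many classes. By Lemma~\ref{lem:classes} it has one class, so $\bA$ is integral. Proposition~\ref{prop:selector} gives $Z_0$ and a selector. As $\fB/Z_0$ is not hard, the selector is tame by Propositions~\ref{prop:ordered} and~\ref{prop:tripod}. This proves (2).

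Assume (2). If $\bA$ is integral, then (3) follows from Proposition~\ref{prop:twins}; for $|B|\leq2$ take $Z_0=1$. Otherwise $B$ has two points with different identity atoms. Solutions of a network are then maps to $B$ that satisfy unary and binary constraints, and Theorem~\ref{thm:bw} gives (3).

The implication from (3) to (1) is the fact about Datalog recalled before Theorem~\ref{thm:bw}.
\end{proof}

Theorem~\ref{thm:main} follows, since $\NSP(\bA)$ is always in $\NP$ and is $\NP$-hard when $\fB$ is hard.

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
If $\bA$ is not integral, then $|B|=2$ exactly if $\bA$ has four atoms, so Theorem~\ref{thm:char} gives the answer.

Let $\bA$ be integral. The candidates for $Z_0$ are $\id$ and the elements $\id\cup a$ with $a\circ a=\id$, and modularity can be read off the table. For each modular candidate, use Lemma~\ref{lem:selector} to find a selector for the quotient, if there is one, and test whether it is tame.

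This test takes polynomial time. Levels and invertible pairs are found by computing strong components. If a level $K$ is ordered, then for any $r\in K$ the set $\{d\in K:\tri{r,r,d}\text{ is forbidden}\}$ is $P$ or $\breve P$, so only one partition has to be checked. The existence of a leg from a given triple is a reachability problem on $K^3$.

If some test succeeds, then $(4,6)$-consistency solves $\NSP(\bA)$ by Proposition~\ref{prop:twins}. Conversely, if $\fB$ is not hard, then some candidate has a selector by Proposition~\ref{prop:selector}. By Propositions~\ref{prop:ordered} and~\ref{prop:tripod} \emph{every} selector for this quotient is tame, so the test succeeds.
\end{proof}

\section{Open Problems}

Homogeneity is essential in Sections~\ref{sec:sel} and~\ref{sec:hard}. The left linear point algebra has a fully universal representation and an NSP that is in $\Ptime$ but is not solved by local consistency (see~\cite{BJKKW}). So a classification of the following larger class will need further algorithms.

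\begin{qu}
Is $\NSP(\bA)$ in $\Ptime$ or $\NP$-complete whenever $\bA$ has a fully universal representation?
\end{qu}

The parameters $(4,6)$ come from applying $(2,3)$-consistency to pairs of nodes. We do not know whether they are optimal.

\begin{qu}
What is the weakest consistency procedure that solves all problems in the second case of Theorem~\ref{thm:main}? Which of these problems are solved by path consistency?
\end{qu}

\end{document}
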